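\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of rationality of Hilbert series]
{A short proof of rationality of Hilbert series\\ for invariants of relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10, 13A50, 16W22, 16W50.}
\keywords{rational Hilbert series, relatively free algebra, T-ideal, alternating polynomial, noncommutative invariant theory}

\begin{abstract}
Domokos and Drensky showed that the invariants of a linear group in a relatively free associative algebra have a rational Hilbert series, provided that the group has the finite generation property in commutative invariant theory. Their proof rests on a theorem of Belov and Berele, and through it on Kemer's representability theorem and his solution of the Specht problem. We give a short proof that uses none of these results. It is a single induction over finite dimensional algebras, and it reproves the theorem of Belov and Berele as well.
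\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a field of characteristic $0$, and let $V$ be the vector space with basis $x_1,\ldots,x_n$. Noncommutative invariant theory studies the fixed points of a group $G\le GL_n=GL(V)$ in the tensor algebra $K\langle V\rangle$ and in its factor algebras. We are concerned with the \emph{relatively free algebras} $F_n(\mathfrak R)=K\langle V\rangle/\Gamma$, where $\Gamma\neq 0$ is the ideal of $n$-variable polynomial identities of a variety $\mathfrak R$ of associative algebras. A general reference is \cite{AGPR}. The algebra $F_n(\mathfrak R)^G$ is graded, and it is usually not finitely generated. Nevertheless, Domokos and Drensky \cite[Theorem 5.1]{DD} proved for a large class of groups that its Hilbert series is \emph{nice}, that is, of the form
\[
\frac{p(q)}{(1-q^{d_1})\cdots(1-q^{d_m})},\qquad p\in\mathbb Z[q],\quad d_1,\ldots,d_m\ge 1.
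\]

Their hypothesis on $G$ has two equivalent forms. One asks that $R^G$ be finitely generated for every finitely generated graded commutative algebra $R$ with a rational action of $GL_n$ by graded automorphisms. The other asks that $M^G$ be a finitely generated $\Sym(W)^G$-module whenever $W$ is a finite dimensional graded representation of $GL_n$ and $M$ is a finitely generated graded $\Sym(W)$-module with a compatible rational action. Taking $R=\Sym(W)$, or the augmentation ideal $M=\Sym(W)_+$, we see that either form implies the only condition that we shall need:
\begin{itemize}
\item[$(*)$] $\Sym(W)^G$ is a finitely generated algebra for every finite dimensional rational representation $W$ of $GL_n$.
\end{itemize}
Reductive groups and their maximal unipotent subgroups satisfy $(*)$, see \cite{G}.

The proof in \cite{DD} is a reduction to the theorem of Belov \cite{Bel} and Berele \cite{Ber} on the multivariate Hilbert series of $F_n(\mathfrak R)$, and most of the difficulty lies in that theorem. Its proofs, including the later ones of Aljadeff and Kanel-Belov \cite{AB} and Procesi \cite{P}, start from the main results of Kemer \cite{K}. The representability theorem realizes the given ideal of identities by a direct sum of fundamental algebras. Their Kemer polynomials generate a module over an algebra of traces. The Specht property then guarantees that factoring out such modules comes to an end. The proof of representability is itself a long argument involving the Kemer index and the Phoenix property, see \cite{ABK}.

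In this paper we prove the theorem of Domokos and Drensky (Theorem~\ref{thm:main}) without the theorem of Belov and Berele, representability, the Specht property, or the theory of fundamental algebras. Besides textbook algebra, we quote two classical facts on finitely generated PI-algebras. One is Shirshov's height theorem. The other is the consequence of the nilpotency of the radical which serves as the starting point of Kemer's theory. They are stated as Theorems~\ref{thm:shirshov} and~\ref{thm:start}.

The tools we use are known. Proposition~\ref{prop:alternation} is a version of Kemer's two lemmas on alternating polynomials, and the truncated free products in Section~\ref{sec:alternation} also come from his theory. The trace identity \eqref{eq:trace} belongs to the method of Razmyslov, Kemer and Zubrilin, and its combination with Shirshov's theorem is the one used in \cite{Bel,AB,P}. The simplification comes from the way these tools are put together. We never look for an algebra having prescribed identities. We fix an arbitrary finite dimensional algebra $B$ and study the image of an arbitrary T-ideal in the algebra of generic elements of $B$. The alternating polynomials of the T-ideal give a module over the traces. Kemer's alternation is then applied to the finite dimensional quotients of the factor algebra by this module, instead of to $B$. It shows that the rest of the T-ideal is accounted for by algebras simpler than $B$.

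Section~\ref{sec:modules} contains two lemmas from commutative algebra. In Section~\ref{sec:alternation} we construct the alternating polynomials, and in Section~\ref{sec:traces} we apply them to generic elements. The induction is carried out in Section~\ref{sec:main}.

\section{Two lemmas on finitely generated modules}\label{sec:modules}

Fix a subgroup $G\le GL_n$ satisfying $(*)$. A \emph{graded representation} is a direct sum $M=\bigoplus_{d\ge0}M_d$ of finite dimensional rational representations of $GL_n$. We put
\[
h(M)=H(M^G,q)=\sum_{d\ge 0}\dim(M_d^G)\,q^d.
\]
Short exact sequences of graded representations split, so $h$ is additive on them. Note also that the nice series form an additive group.

Every rational representation of $GL_n(\bar K)$ is defined over $K$, and taking $G$-fixed points commutes with extension of scalars. Moreover, $\bar K\otimes F_n(\mathfrak R)$ is again relatively free, since all identities follow from multilinear ones. Hence we may assume, and do so from now on, that $K$ is algebraically closed.

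The first lemma is the classical treatment of modules of covariants (compare \cite[Section 3]{DD}).

\begin{lemma}\label{lemma:covariants}
Let $R$ be a finitely generated graded commutative algebra with $R_0=K$, and $E$ a finitely generated graded $R$-module. Suppose that both are graded representations, compatibly with the multiplications. Then $h(E)$ is nice.
\end{lemma}

\begin{proof}
Choose finite dimensional graded subrepresentations $W\subseteq R_+$ and $U\subseteq E$ generating the algebra $R$ and the module $E$. The algebra $\Sym(W\oplus U)^G$ is finitely generated by $(*)$, and it is graded by the degree in $U$. Hence its component $\Sym(W)^G$ of degree $0$ is a finitely generated algebra, over which its component $(\Sym(W)\otimes U)^G$ of degree $1$ is a finitely generated module. The surjection $\Sym(W)\otimes U\to E$ splits as a map of representations, so $E^G$ is a quotient of this module. Now apply the Hilbert--Serre theorem.
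\end{proof}

The second lemma is a form of the Nullstellensatz with nilpotents of Eisenbud and Hochster \cite{EH}.

\begin{lemma}\label{lemma:residual}
Let $E$ be a finitely generated module over a finitely generated commutative algebra $R$. There is an integer $N$ such that for each nonzero $v\in E$ some ideal $\mathfrak a$ of $R$ satisfies $v\notin\mathfrak aE$ and $\dim E/\mathfrak aE\le N$.
\end{lemma}

\begin{proof}
It suffices to bound $\dim R/\mathfrak a$ instead. By primary decomposition, $E$ embeds in a finite direct sum of coprimary modules, so we may assume that $E$ is coprimary, and also faithful. Then every element of $R$ is nilpotent or acts injectively on $E$. Let $C\subseteq R$ be a Noether normalization. As a $C$-module $E$ is finitely generated and torsion-free, hence embeds in a free module. Thus $v\notin\mathfrak mE$ for some maximal ideal $\mathfrak m$ of $C$. For $\mathfrak a=\mathfrak mR$, the dimension of $R/\mathfrak a$ is at most the number of generators of the $C$-module $R$.
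\end{proof}

\section{Alternating consequences of a nonidentity}\label{sec:alternation}

From now on noncommutative algebras need not have a unit. Let $\cF$ be the free algebra without unit on $x_1,x_2,\ldots$. A \emph{T-ideal} is an ideal of $\cF$ stable under all endomorphisms, and $\Id(A)$ is the T-ideal of identities of an algebra $A$. The \emph{consequences} of $f\in\cF$ are the elements of the T-ideal generated by $f$.

For a finite dimensional semisimple algebra $S$, possibly zero, and $k\ge0$, let $B(S,k)$ be the free product of $S$ with the free algebra on $y_1,\ldots,y_k$, modulo the elements of degree greater than $k$ in the $y_i$. This algebra is finite dimensional, its semisimple part is $S$, and the $(k+1)$st power of its radical is zero. Set
\[
Q(\alpha,k)=\bigcap_{\dim S\le\alpha}\Id(B(S,k)),\qquad Q(\alpha,-1)=\cF .
\]
The intersection is finite, as $K$ is algebraically closed. We shall use the following property.
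\begin{itemize}
\item[$(\dagger)$] Let $f\in Q(\alpha,k)$ be multilinear, and let $S$ be a semisimple subalgebra of an algebra $A$ with $\dim S\le\alpha$. Then $f$ vanishes on $A$ whenever at most $k$ of its arguments lie outside $S$.
\end{itemize}
Indeed, replace the arguments outside $S$ by distinct $y_i$. The resulting element of the free product is homogeneous of degree at most $k$ and vanishes in $B(S,k)$. So it is zero, and we may specialize the $y_i$ back.

\begin{definition}
A multilinear polynomial has \emph{type} $(\alpha,k)$ if it is alternating in each of $k+1$ disjoint sets of variables, one of size $\alpha$ and $k$ of size $\alpha+1$.
\end{definition}

\begin{proposition}\label{prop:alternation}
Let $\alpha\ge1$, $k\ge0$, and let $A$ be an algebra of dimension at most $N$. If a multilinear $f\in Q(\alpha-1,N)\cap Q(\alpha,k-1)$ is not an identity of $A$, then some consequence of $f$ of type $(\alpha,k)$ is not an identity of $A$.
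\end{proposition}

\begin{proof}
Passing to a subalgebra, we may assume that $f$ is an identity of every proper subalgebra of $A$. Take a Wedderburn--Malcev decomposition $A=S\oplus J$, where $J$ is the radical and $S=S_1\oplus\cdots\oplus S_\ell$ is a sum of matrix algebras. Since $J^{N+1}=0$, property $(\dagger)$ shows that $\beta=\dim S\ge\alpha$. Let $e_a$ be the unit of $S_a$, and put $e_0=1-e_1-\cdots-e_\ell$, with $1$ formally adjoined.

The subspaces $S_a$ and $e_cJe_a$ span $A$. Choose $b_1,\ldots,b_m$ from these subspaces with $f(b_1,\ldots,b_m)\neq0$, so that the number $j$ of $b_i$ lying in $J$ is as small as possible. Renumber so that these are $b_1,\ldots,b_j$. By multilinearity,
\begin{equation}\label{eq:minimal}
f\text{ vanishes whenever fewer than $j$ of its arguments lie outside }S.
\end{equation}
If $\beta=\alpha$, then $j\ge k$ by $(\dagger)$. Every $S_a$ contains some $b_i$, since otherwise all the $b_i$ lie in the proper subalgebra $J+\sum_{c\ne a}S_c$.

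Choose $a_0\in\{0,\ldots,\ell\}$ with $e_{a_0}f(b_1,\ldots,b_m)\ne0$, and a permutation $\sigma$ with $e_{a_0}b_{\sigma(1)}\cdots b_{\sigma(m)}\neq0$. For $a\in\{1,\ldots,\ell\}\setminus\{a_0\}$, let $b_{i(a)}$ be the first of the factors $b_{\sigma(1)},\ldots,b_{\sigma(m)}$ that lies in $Ae_a$. The indices $i(a)$ are distinct, and since the product is nonzero,
\begin{equation}\label{eq:entry}
b_{i(a)}\in e_cJe_a\quad\text{for some }c\ne a.
\end{equation}

Let $s_1,\ldots,s_\beta$ be the matrix units of $S_1,\ldots,S_\ell$. If $s_t$ is the matrix unit $e_{\mu\nu}$ of $S_a$, define $\lambda_t(z)=\sum_\rho e_{\rho\mu}\,z\,e_{\nu\rho}$, using the matrix units of the same $S_a$. Then
\[
\lambda_t(z)=\lambda_t(e_aze_a),\qquad \lambda_t(s_u)=\delta_{tu}e_a .
\]
Take new sets of variables $Z_r=\{z_{r1},\ldots,z_{r\beta}\}$ for $r=0,\ldots,k$, and put
\[
w_0=e_0,\qquad w_a=\prod_{r=0}^k\ \prod_{t:\,s_t\in S_a}\lambda_t(z_{rt})\quad(1\le a\le\ell),
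\]
with the factors in any fixed order. In $f(x_1,\ldots,x_m)$ replace each $x_{i(a)}$ by $x_{i(a)}w_a$, and multiply the result on the left by $w_{a_0}$. If $\beta=\alpha$, enlarge $Z_r$ by the variable $x_r$ for $r=1,\ldots,k$. In either case we now have $|Z_0|\ge\alpha$ and $|Z_r|\ge\alpha+1$ for $r\geq 1$. Alternate our expression over each of $Z_0,\ldots,Z_k$, and evaluate it at $x_i=b_i$, $z_{rt}=s_t$.

The term of the identity permutation equals $e_{a_0}f(b_1,\ldots,b_m)\ne0$. We claim that all other terms vanish. If no $x_r$ is moved, the term contains a factor $\lambda_t(s_u)=0$ with $u\neq t$. Suppose that some $x_r$ is moved, so that $r\le k\le j$. Then a matrix unit takes the place of $b_r$, while $b_r$ becomes the argument of some $\lambda_t$. This gives zero unless $b_r\in e_aJe_a$ for some $a$. In that case \eqref{eq:entry} shows that $r$ is not among the indices $i(\cdot)$, and neither are $j+1,\ldots,m$. So the arguments of $f$ in positions $r,j+1,\ldots,m$ all lie in $S$, and the term vanishes by \eqref{eq:minimal}.

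Finally, expand the sums defining $e_0$ and the $\lambda_t$, and replace every occurrence of a coefficient from $S$ by a new variable. This exhibits our nonzero element as a linear combination of values of multilinear consequences of $f$ that are alternating in $Z_0,\ldots,Z_k$. One of them is not an identity of $A$.
\end{proof}

\section{Generic elements and traces}\label{sec:traces}

Let $F\subseteq\cF$ be the subalgebra generated by $x_1,\ldots,x_n$. For a T-ideal $I$ write $I_n=I\cap F$. This is a graded representation, and it is also the image of $I$ under the substitution $x_i\mapsto0$ for $i>n$.

\begin{theorem}[Shirshov \cite{S}]\label{thm:shirshov}
For a PI-algebra with a finite generating set, there are integers $D,L$ such that the algebra is spanned by the products $u_1^{m_1}\cdots u_r^{m_r}$, where $r\le L$ and the $u_i$ are words of length at most $D$ in the generators.
\end{theorem}

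Let $B$ be a finite dimensional algebra with radical $J$, and let $\cO=\Sym(V\otimes B^*)$ be the algebra of polynomial functions on $B^n$. Regarding a polynomial as a map $B^n\to B$ gives a graded $GL_n$-equivariant homomorphism
\[
\pi:F\to\cO\otimes B,\qquad \ker\pi=\Id(B)_n .
\]

\begin{proposition}\label{prop:traces}
Suppose that $\dim B/J=\alpha\ge1$ and $J^{k+1}=0$. Let $I$ be any T-ideal, let $I^*$ be the T-ideal generated by the polynomials of type $(\alpha,k)$ in $I$, and put $E=\pi(I^*_n)$. Then:
\begin{itemize}
\item[(i)] $h(E)$ is nice;
\item[(ii)] there is an $N$ such that $\pi((I\cap Q)_n)\subseteq E$ for $Q=Q(\alpha-1,N)\cap Q(\alpha,k-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $u\in F$, let $\tau(u)\in\cO$ be the trace of left multiplication by $\pi(u)$ on the free $\cO$-module $\cO\otimes B/J$. The linear map $\tau$ is graded and equivariant. Take $D$ from Theorem~\ref{thm:shirshov} for the algebra $\pi(F)$. Let $R\subseteq\cO$ be the unital algebra generated by the $\tau(u)$ with $\deg u\le\alpha D$, and let $\Lambda$ be the $R$-span of $\pi(F)$. The graded algebra $R$ is finitely generated and $GL_n$-stable.

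If $u$ is a word of length at most $D$, the characteristic polynomial $\chi$ of the above left multiplication has coefficients in $R$, by Newton's formulas. The Cayley--Hamilton theorem gives $\chi(\pi(u))\pi(u)\in\cO\otimes J$, so the $(k+1)$st power of this element is zero. Thus $\pi(u)$ is integral over $R$, and Theorem~\ref{thm:shirshov} shows that $\Lambda$ is a finitely generated $R$-module.

Multiplication by a new variable preserves the type of a polynomial. Hence $E$ is spanned by the elements $\pi(g(u_1,\ldots,u_m))$, where $u_i\in F$ and $g\in I$ has type $(\alpha,k)$. Say that the alternating set of size $\alpha$ consists of the first $\alpha$ variables of $g$. Evaluate $g$ on a basis of $B$ extending a basis of $J$. In a nonzero value each of the $k$ sets of size $\alpha+1$ receives an element of $J$. Since $J^{k+1}=0$, no other variable does. So $g$ is an alternating multilinear function of the classes of its first $\alpha$ arguments in the $\alpha$-dimensional space $B/J$. Consequently, for $u\in F$,
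\begin{equation}\label{eq:trace}
\tau(u)\,\pi(g(u_1,\ldots,u_m))=\sum_{i=1}^{\alpha}\pi(g(u_1,\ldots,uu_i,\ldots,u_m)).
\end{equation}
Thus $E$ is an $R$-submodule of $\Lambda$. It is finitely generated because $R$ is noetherian, and Lemma~\ref{lemma:covariants} applies.

(ii) Being an ideal of $\pi(F)$ and an $R$-module, $E$ is an ideal of $\Lambda$. Apply Lemma~\ref{lemma:residual} to the $R$-module $\Lambda/E$. We get an $N$ such that every element of $\Lambda\setminus E$ has nonzero image in some algebra $\Lambda/(E+\mathfrak a\Lambda)$ of dimension at most $N$. Let $A$ be the image of $F$ in any such algebra. It is a quotient of $F/I^*_n$, so $I^*\subseteq\Id(A)$. If $f\in I\cap Q$ is multilinear, then all its consequences of type $(\alpha,k)$ lie in $I^*$, so $f\in\Id(A)$ by Proposition~\ref{prop:alternation}. A T-ideal is generated by its multilinear elements, hence $I\cap Q\subseteq\Id(A)$. Therefore $(I\cap Q)_n$ maps to zero in all these algebras, which proves (ii).
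\end{proof}

\section{Hilbert series of invariants in relatively free algebras}\label{sec:main}

For T-ideals $I$ and $I'$, write $I\sim I'$ if $h(I_n)-h(I'_n)$ is nice. This is an equivalence relation. Call a T-ideal $P$ \emph{good} if $I\sim I\cap P$ for every T-ideal $I$. A finite intersection of good T-ideals is good, because $I\sim I\cap P\sim I\cap P\cap P'$.

\begin{proposition}\label{prop:induction}
For every finite dimensional algebra $B$, the T-ideal $P=\Id(B)$ is good.
\end{proposition}

\begin{proof}
Let $J$ be the radical of $B$, let $\alpha=\dim B/J$, and let $k\ge0$ be minimal with $J^{k+1}=0$. We use induction on $(\alpha,k)$ in the lexicographic order. If $\alpha=0$, then $F/P_n$ is finite dimensional and the claim is clear.

Let $\alpha\ge1$. Given a T-ideal $I$, take $I^*$, $E$ and $Q$ from Proposition~\ref{prop:traces}, and put
\[
I'=I^*+(I\cap P)\subseteq I.
\]
Then $I'_n/(I\cap P)_n\cong E$, so $I'\sim I\cap P$ by part (i). By part (ii), an element of $(I\cap Q)_n$ differs from an element of $I^*_n$ by an element of $P$, which necessarily lies in $I$. Hence $(I\cap Q)_n=(I'\cap Q)_n$. Finally, $Q$ is a finite intersection of ideals of identities of algebras with parameters smaller than $(\alpha,k)$. So $Q$ is good by induction, and
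\[
I\sim I\cap Q\sim I'\cap Q\sim I'\sim I\cap P. \qedhere
\]
\end{proof}

To pass to an arbitrary variety we use the following standard fact.

\begin{theorem}[see {\cite[Theorem 3.1]{ABK}}]\label{thm:start}
For every finitely generated PI-algebra $A$ there is a finite dimensional algebra $B$ with $\Id(B)\subseteq\Id(A)$.
\end{theorem}

Only an inclusion is asserted here, in contrast with the representability theorem. The radical of $A$ is nilpotent by the Razmyslov--Kemer--Braun theorem, so by Kaplansky's theorem $\Id(A)$ contains a power of $\Id(M_d(K))$ for some $d$. By Lewin's theorem this power is the ideal of identities of an algebra of block triangular matrices.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $0$, let $\mathfrak R$ be a variety of associative $K$-algebras whose ideal of $n$-variable identities is nonzero, and let $G\le GL_n$ satisfy $(*)$. Then
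\[
H(F_n(\mathfrak R)^G,q)=\frac{p(q)}{\prod_{j=1}^m(1-q^{d_j})}
\]
for some $p\in\mathbb Z[q]$ and positive integers $m,d_1,\ldots,d_m$.
\end{theorem}

\begin{proof}
As explained in Section~\ref{sec:modules}, we may take $K$ algebraically closed. The component of degree $0$ contributes only a constant, so it is enough to treat the positive degree part $A$ of $F_n(\mathfrak R)$. This is a finitely generated PI-algebra, and $A=F/I_n$ for $I=\Id(A)$. By Theorem~\ref{thm:start} and Proposition~\ref{prop:induction}, $I$ contains a good T-ideal $P$. Then $\cF\sim P$ and $I\sim P$, so $h(A)=h(F)-h(I_n)$ is nice.
\end{proof}

\begin{remark}
The only properties of $h$ used above are its additivity and Lemma~\ref{lemma:covariants}. Replace $h$ by the multivariate Hilbert series in $t_1,\ldots,t_n$, and Lemma~\ref{lemma:covariants} by the multigraded Hilbert--Serre theorem. The same argument then shows that the multivariate Hilbert series of $F_n(\mathfrak R)$ is a polynomial divided by a product of binomials $1-t_1^{a_1}\cdots t_n^{a_n}$. This is the theorem of Belov and Berele.
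\end{remark}

\end{document}
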